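\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sharp tests of entangled histories against classical memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how well a process with classical memory can imitate an entangled history of the Greenberger-Horne-Zeilinger (GHZ) type. The bound covers any number of times, $2^\ell$ settings per time, and any number of bits carried between successive times. The known classical bound $1/16$ on the GHZ functional is the case of three times, two settings and no memory. With one bit of memory, the largest mean correlation is $15/16$ for four times and eight settings, and $7/8$ for five times and four settings, whereas a single qubit gives $1$. For an $m$-level system, $m+2$ times are necessary and sufficient for a test of this kind to exclude an $m$-state memory. Previously $2m^3$ times were known to suffice, for even $m$. Finally, if the system is a qubit, a high enough score with uncalibrated devices excludes every mixture of processes that break entanglement between some pair of successive times.
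\end{abstract}

\maketitle

\section{Introduction}

A system that is probed at several times can carry a record of one probe to the next. Correlations in time therefore have an ordinary explanation which is unavailable for distant measurements: the system remembers. How much must a classical system remember in order to imitate a quantum history, and how closely can it do so with less?

Cotler and Wilczek, extending the work of Griffiths \cite{Griffiths}, introduced entangled histories \cite{CW}. Cotler \emph{et al.} \cite{Cotler} then prepared a three-time GHZ history of one photon. They measured a product $\mathcal G$ of four correlations and found $0.656\pm0.005$. They also showed that $\mathcal G\le1/16$ for history states without tripartite entanglement, and for a stochastic classical model. Dong \emph{et al.} \cite{Dong} extended the classical calculation to more times. In these classical models an early setting cannot affect a later outcome, and Ref.~\cite{Cotler} points out that its test leaves classical explanations open. In fact one bit of memory gives $\mathcal G=1$ \cite{Brierley}.

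The remedy is to use more times and more settings. In the spatial case, the GHZ argument \cite{GHZ} was extended to many particles by Mermin \cite{Mermin}, and to general numbers of settings and outcomes by Boyer \cite{Boyer}, who found exact classical values for a family of two-setting tests. Bannink \emph{et al.} \cite{Bannink} treated continuous settings. They found the classical value for three parties with binary outcomes and gave bounds in other cases. The closest work to ours is that of Brierley \emph{et al.} \cite{Brierley}, who carried Boyer's tests over to time. They proved that an $m$-state classical memory cannot pass \emph{perfectly} when $m$ is even and there are at least $2m^3$ times, which is sixteen for a qubit. They did not determine the best classical score, which is what an experiment must exceed.

Here we find that score. We define a functional $\mathcal S$ which equals $1$ on the GHZ history, and compute its maximum for any allocation of memory bits to the intervals between times. We also reduce $2m^3$ to the optimal $m+2$, for every $m$. Lastly, we show that for a qubit the same test detects a loss of entanglement in even one interval, without calibration of the measurements.

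Several related problems have been studied. Unbounded memory advantages are known for tasks with a single final answer \cite{GH,Ng}, as are bounds for one-bit versions of such tasks \cite{Trojek}. The total communication needed to simulate spatial GHZ correlations has been bounded asymptotically, both without noise \cite{BDHT} and with it \cite{BHMR}. Multipartite entanglement of processes is analyzed in \cite{Milz}, and dimension-bounded tests of a single channel in \cite{Zhen}.

\section{Constructing the History State}

We use the notation of \cite{Cotler}, in which $[z^\pm]=|z^\pm\rangle\langle z^\pm|$ and $\odot$ joins different times. Consider
\begin{equation}
|\mathrm{GHZ}_n)=\frac1{\sqrt2}\left([z^+]^{\odot n}+[z^-]^{\odot n}\right).
\end{equation}
The opposite relative sign, used in \cite{Cotler}, amounts to reversing the outcomes at one time. Let $M\ge2$ be a power of two. At time $t_k$ we choose a setting $x_k\in\{0,\dots,M-1\}$ and obtain an outcome $Q_k=\pm1$ of the observable
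\begin{equation}
\sigma(x_k)=\cos(\pi x_k/M)\,\sigma_x+\sin(\pi x_k/M)\,\sigma_y .
\end{equation}

A known procedure realizes these measurements without post-selection \cite{Markiewicz,Brierley}. Start a qubit in $|x^+\rangle$. At each $t_k$ with $k<n$, apply a CNOT from it to a fresh auxiliary qubit, and measure $\sigma(x_k)$ on the auxiliary qubit. This acts on the system as $\mathrm{diag}(1,Q_ke^{-i\pi x_k/M})/\sqrt2$. At $t_n$, measure $\sigma(x_n)$ on the system itself. Only one qubit passes from each time to the next, and
\begin{equation}
\langle Q_1\cdots Q_n\rangle_x=\cos\Big(\frac\pi M\sum_kx_k\Big).
\end{equation}

\section{Temporal GHZ Test with Memory}

Call $x=(x_1,\dots,x_n)$ a \emph{context} if $M$ divides $\sum_kx_k$. There are $M^{n-1}$ contexts. We define
\begin{equation}
E_x=(-1)^{\sum_kx_k/M}\langle Q_1\cdots Q_n\rangle_x,\qquad
\mathcal S=\frac1{M^{n-1}}\sum_{\text{contexts}}E_x .
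\end{equation}
The GHZ history has $\mathcal S=1$. For $n=3$ and $M=2$, the product of the four $E_x$ is the functional $\mathcal G$ of \cite{Cotler}.

We compare this with the following processes. At $t_k$ an arbitrary device receives $x_k$ and a system from the previous time. It announces $Q_k$ and sends a system to the next time along \emph{link} $k$. All devices may use a common random variable which is independent of the settings. They share nothing else. A link is \emph{classical with $D$ states} if it carries only a label with at most $D$ values. The classical model of \cite{Cotler} has $D=1$ on every link.

For a real polynomial $f(\zeta)$, let $\|f\|$ be the sum of the absolute values of its coefficients after reduction by the rule $\zeta^M=-1$. Our main result is the following. All proofs are in the supplementary materials.

\emph{Let $D_1,\dots,D_{n-1}$ be powers of two between $1$ and $M$, and put $b_k=M/D_k$. Let link $k$ be classical with $D_k$ states if $D_k<M$, and let it carry any classical or quantum system if $D_k=M$. Then}
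\begin{equation}\label{main}
\max\mathcal S=\beta:=\left\|\prod_{k=1}^{n-1}\frac{1+\zeta+\cdots+\zeta^{b_k-1}}{b_k}\right\| .
\end{equation}
\emph{The maximum is attained by a classical process with $E_x=\beta$ in every context.}

By the arithmetic-geometric mean inequality, the largest value of $\prod_xE_x$ with all $E_x\ge0$ is then $\beta^{M^{n-1}}$. For $n=3$, $M=2$ and no memory, $\beta=\|(1+\zeta)^2/4\|=1/2$, and we recover $1/16$. In general $\beta=1$ exactly when the reduction causes no cancellation, that is, when $\sum_k(b_k-1)<M$.

There is a version for $m$-level systems and arbitrary integers $D_k\ge1$. Take $x_1,\dots,x_{n-1}$ independent and uniform in $[0,1)$, and let $x_n\in[0,1)$ make the sum an integer. The outcomes are $w_k\in\mathbb Z_m$, and a run succeeds if $\sum_kw_k\equiv\sum_kx_k\pmod m$. An $m$-level GHZ history always succeeds. Write $\operatorname{sinc}\theta=\sin\theta/\theta$.

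\emph{If each link $k$ is classical with $D_k$ states, the largest probability of success is}
\begin{align}\label{cont}
P&=\mathrm{Prob}\Big(\sum_{k=1}^{n-1}U_k\in[-\tfrac12,\tfrac12]+m\mathbb Z\Big)\nonumber\\
&=\frac1m+\frac2m\sum_{j\ge1}\operatorname{sinc}\frac{\pi j}{m}\,\prod_{k=1}^{n-1}\operatorname{sinc}\frac{\pi j}{mD_k},
\end{align}
\emph{where the $U_k$ are independent and uniform on $[-1/(2D_k),1/(2D_k)]$.}

The case $D_k=1$ gives the classical value of the uniform angle game of \cite{Bannink} for all $n$ and $m$. With memory, we read off that
\begin{equation}\label{perfect}
P=1\quad\Longleftrightarrow\quad\sum_{k=1}^{n-1}\frac1{D_k}\le1 .
\end{equation}
Thus a classical system of fixed size needs exactly $n-1$ states to pass perfectly. An $m$-level quantum system outperforms an $m$-state classical one exactly when $n\ge m+2$. We will show that $m^3$ equally spaced settings already suffice for this, and that for $n\le m+1$ no choice of contexts does.

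Equation~\eqref{main} gives $\beta=1$ if one link is classical and all the others are unrestricted. To detect a single break we therefore use the dimension of the system. In a \emph{qubit process}, each link carries one qubit through a channel $\Lambda_k$, which does not depend on settings or outcomes. The devices remain arbitrary. Call the process \emph{partially separable} if, for each value of the common random variable, at least one $\Lambda_k$ is entanglement breaking.

\emph{There is a constant $\kappa<1$ such that, for all $n\ge4$ and $M\ge8$, every partially separable qubit process satisfies}
\begin{equation}\label{bisep}
\mathcal S\le\kappa .
\end{equation}
No such bound holds for $n=3$, where Eq.~\eqref{main} gives $\beta=1$ for one bit and every $M$. The bound of \cite{Cotler} for partially separable histories presupposes that the intended Pauli observables are measured. Equation~\eqref{bisep} replaces that assumption by one on the dimension. Our proof uses compactness and does not give a numerical value for $\kappa$.

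\section{Thresholds for Experiment}

Table~\ref{tab} lists the bounds for one bit of memory. For example, with $M=4$ and $n=5$,
\begin{equation}
(1+\zeta)^4=4\zeta+6\zeta^2+4\zeta^3\quad\text{when }\zeta^4=-1,
\end{equation}
so $\beta=14/16$. With $M=8$ and $n=4$, the coefficients $1,3,6,10,12,12,10,6,3,1$ reduce to $-2,2,6,10,12,12,10,6$, so $\beta=60/64$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
Settings & $n=3$ & $n=4$ & $n=5$ & $n=6$\\ \hline
$M=2$ & 1 & 1 & 1 & 1\\
$M=4$ & 1 & 1 & 7/8 & 7/8\\
$M=8$ & 1 & 15/16 & 27/32 & 25/32\\
continuous & 1 & 11/12 & 5/6 & 361/480\\ \hline
\end{tabular}
\caption{Maximum of $\mathcal S$ with one classical bit on each link. The last row is $2P-1$ for $m=2$.}\label{tab}
\end{table}

The four correlations reported in \cite{Cotler} have mean $0.900$. The same mean in a test with five times and four settings would exclude every one-bit model. Our bounds count every run, so a post-selected experiment would also need a fair-sampling assumption.

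Longer tests exclude larger memories. For $m=2$ and fixed $D_k=D$, the term $j=1$ dominates Eq.~\eqref{cont}, and
\begin{equation}
2P-1\sim\frac4\pi\Big(\operatorname{sinc}\frac{\pi}{2D}\Big)^{n-1}\qquad(n\to\infty).
\end{equation}
A qubit whose coherence is multiplied by $v$ on each link gives $\mathcal S=v^{n-1}$. It beats every $D$-state model for all large $n$ exactly when $v>\operatorname{sinc}(\pi/2D)$. For one bit this threshold is $2\sqrt2/\pi$.

\section{Conclusion}

We have found the exact classical limit of the temporal GHZ test when the system is allowed to remember. The best classical strategy keeps a rounded value of the accumulated phase. Its rounding errors add up, while a qubit carries the phase without error. The difference first appears at four times.

The best value of $\kappa$ in Eq.~\eqref{bisep} remains open. Table~\ref{tab} shows that it is at least $15/16$.

\section*{Supplementary Materials}

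\subsection{A rearrangement inequality}

Let $\Gamma=\mathbb Z_{2M}$. Since $M$ is a power of two, every nonzero subgroup of $\Gamma$ contains $M$. Call $B\subset\Gamma$ \emph{thin} if $B\cap(B+M)=\emptyset$.

We work with real polynomials modulo $\zeta^M+1$. We regard the coefficients of $f$ as a function on $\Gamma$ with $f(y+M)=-f(y)$. For thin $B$ put $f_B=\sum_{y\in B}\zeta^y$. These are exactly the polynomials with coefficients in $\{0,\pm1\}$. For $0\le b\le M$ put $I_b=1+\zeta+\cdots+\zeta^{b-1}$, with $I_0=0$. For $0\le c\le M$ let
\begin{equation}
\|f\|_c=\max_{C\text{ thin},\ |C|=c}\ \sum_{y\in C}f(y).
\end{equation}
This is the sum of the $c$ largest absolute coefficients, so $\|f\|_M=\|f\|$. We will prove that for thin sets $B_1,\dots,B_r$ and all $c$,
\begin{equation}\label{rearr}
\|f_{B_1}\cdots f_{B_r}\|_c\le\|I_{|B_1|}\cdots I_{|B_r|}\|_c .
\end{equation}
Analogous inequalities for groups of prime order are due to Pollard \cite{Pollard} and Lev \cite{Lev}. Our first step adapts Pollard's induction, with thinness in place of primality.

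\medskip\noindent\emph{Step 1: counting solutions.}
Let $\mu(a,b,c)$ be the largest number of solutions of $u+v+w=0$ with $u,v,w$ in intervals of $\mathbb Z$ of sizes $a,b,c$. It is symmetric in its arguments. The convolution $T$ of the indicators of two intervals of sizes $b,c$ is a trapezoid, and $\mu$ is the sum of its $a$ largest values. For integers $0\le h\le\min(b,c)$ we have $\sum_y\max(T(y)-h,0)=(b-h)(c-h)$. Therefore
\begin{equation}
\mu(a,b,c)=\min_{0\le h\le\min(b,c)}\big[ha+(b-h)(c-h)\big].
\end{equation}

Let $A,B\subset\Gamma$ be thin and $C\subset\Gamma$ arbitrary, with sizes $a,b,c$. Let $N(A,B,C)$ count the solutions of $u+v+w=0$ in $A\times B\times C$. We claim that
\begin{equation}\label{count}
N(A,B,C)\le\mu(a,b,c).
\end{equation}
We show $N\le ha+(b-h)(c-h)$ for each admissible $h$, by induction on $b$. The cases $b\le1$ and $c=0$ are immediate, so let $b\ge2$ and $c\ge1$.

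Suppose some translate of $B$ meets $C$ but is not contained in it. Translating $A$ oppositely, we may assume that $i=|B\cap C|$ satisfies $0<i<b$. Expanding the indicator functions gives
\begin{equation}
N(A,B,C)=N(A,B\cap C,B\cup C)+N(A,B\setminus C,C\setminus B).
\end{equation}
The induction hypothesis applies to both terms. If $h\le i$, use it with parameters $h$ and $0$ to get
\begin{equation}
N\le ha+(i-h)(b+c-i-h)+(b-i)(c-i)=ha+(b-h)(c-h).
\end{equation}
If $h>i$, use it with parameters $i$ and $h-i$ to get $N\le ia+(h-i)a+(b-h)(c-h)$.

Otherwise $C$ is invariant under the subgroup $H$ generated by $B-B$, which contains $M$. The thin set $B$ lies in one coset of $H$, so $b\le|H|/2\le c/2$. For each $v\in B$, the set $-v-C$ is invariant under adding $M$, so it contains at most $c/2$ points of $A$. Hence
\begin{equation}
N\le b\min(a,c/2)\le ha+(b-h)c/2\le ha+(b-h)(c-h).
\end{equation}
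This proves Eq.~\eqref{count}.

\medskip\noindent\emph{Step 2: two factors.}
Let $R(y)$ be the number of ways to write $y=u+v$ with $u\in A$ and $v\in B$. Then $(f_Af_B)(y)=R(y)-R(y+M)$. For thin $C$ of size $c$, Eq.~\eqref{count} gives
\begin{align}
\sum_{y\in C}(f_Af_B)(y)&=\sum_{y\in C}R(y)+\sum_{y\notin C+M}R(y)-ab\nonumber\\
&\le\mu(a,b,c)+\mu(a,b,2M-c)-ab .
\end{align}
If $A$ and $B$ are intervals, then $R$ is a trapezoid supported on fewer than $2M$ points. Take for $C$ an interval of $c$ points nearest its center. The complement of $C+M$ then consists of $2M-c$ points nearest the center, so equality holds. Thus
\begin{equation}\label{two}
\|f_Af_B\|_c\le\|I_aI_b\|_c .
\end{equation}

\medskip\noindent\emph{Step 3: many factors.}
Say that $F$ is \emph{peaked} at an integer or half-integer $p$ if $F(y)$ is a nonincreasing function of the circular distance from $y$ to $p$. In that case $\|F\|_c$ is the sum of $F$ over $c$ points nearest $p$. So $\|\cdot\|_c$ is additive on polynomials peaked at the same point, and
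\begin{equation}\label{peak}
\|F\|_c=\max_y\,(FI_c)(y).
\end{equation}

Slicing the positive part of a peaked $F$ into level sets gives $F=\sum_j\alpha_jf_{L_j}$, where $\alpha_j\ge0$ and the $L_j$ are thin intervals centered at $p$. Each $f_{L_j}I_b$ has the form $T(y)-T(y+M)$, with $T$ a trapezoid centered at $p+(b-1)/2$. It is therefore peaked at that point, and so is $FI_b$. In particular, all products of the $I_b$ are peaked.

Now assume Eq.~\eqref{rearr} for $r-1$ factors, and call the products on its two sides $f$ and $F$. Since $\|f\|_c\le\|F\|_c$ for all $c$, the polynomial $f$ is a convex combination of polynomials obtained from $F$ by permuting coefficients and changing signs. This is the standard description of weak majorization: by summation by parts, no linear functional is larger on $f$ than on all of these polynomials. Each of them has the form $\sum_j\alpha_jf_{A_j}$ with $A_j$ thin and $|A_j|=|L_j|$. The triangle inequality, Eq.~\eqref{two} and additivity give
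\begin{equation}
\|ff_{B_r}\|_c\le\sum_j\alpha_j\|f_{L_j}I_{|B_r|}\|_c=\|FI_{|B_r|}\|_c .
\end{equation}
This proves Eq.~\eqref{rearr}.

\subsection{The classical calculation with memory}

We now prove Eq.~\eqref{main}.

\medskip\noindent\emph{Upper bound.}
First merge each group of times joined by unrestricted links into one device. Given a setting $X$, this device draws the settings of the group uniformly subject to $\sum x_k\equiv X\pmod M$. It runs the group and announces $(-1)^{(\sum x_k-X)/M}\prod Q_k$. This preserves $\mathcal S$, and the deleted links contribute factors $1$ to $\beta$. So we may assume that all links are classical. By convexity we may also assume that the devices are deterministic.

Let $s_k$ be the label on link $k$, with $s_0$ fixed. For $k<n$ define
\begin{equation}
B_k(s_{k-1},s_k)=\{x+M(1-Q)/2:\ \text{setting $x$ takes $s_{k-1}$ to $s_k$ with outcome $Q$}\}.
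\end{equation}
These sets are thin, and $\sum_{s_k}|B_k(s_{k-1},s_k)|=M$ for each $s_{k-1}$.

Fix a sequence $s=(s_1,\dots,s_{n-1})$. The product $\prod_{k<n}f_{B_k}$ is the sum of $Q_1\cdots Q_{n-1}\zeta^{x_1+\cdots+x_{n-1}}$ over the settings that produce $s$. Multiply it by $\sum_xQ_n(x,s_{n-1})\zeta^x$. The constant coefficient of the result is the contribution of $s$ to $M^{n-1}\mathcal S$. It is at most $\|\prod_{k<n}f_{B_k}\|$, because $Q_n=\pm1$. By Eq.~\eqref{rearr},
\begin{equation}\label{sum}
M^{n-1}\mathcal S\le\sum_s\Phi(|B_1|,\dots,|B_{n-1}|),\qquad
\Phi(d_1,\dots,d_{n-1}):=\Big\|\prod_kI_{d_k}\Big\| .
\end{equation}

The function $\Phi$ is concave in each argument $d$ separately. Indeed, if $F$ is the product of the other factors, two uses of Eq.~\eqref{peak} give
\begin{equation}
\|FI_d\|_M=\max_y\,(FI_dI_M)(y)=\|FI_M\|_d ,
\end{equation}
and the sum of the $d$ largest members of a fixed list is concave in $d$.

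In Eq.~\eqref{sum}, only the last argument depends on $s_{n-1}$. By concavity, the sum over $s_{n-1}$ is at most $D_{n-1}$ times the value with that argument replaced by $b_{n-1}$. After this replacement only one argument depends on $s_{n-2}$, and we repeat. We arrive at
\begin{equation}
M^{n-1}\mathcal S\le D_1\cdots D_{n-1}\,\Phi(b_1,\dots,b_{n-1})=M^{n-1}\beta .
\end{equation}

\medskip\noindent\emph{An optimal process.}
Let $s_0=0$, and let $s_k$ range over the $D_k$ multiples of $b_k$ in $[0,M)$. At $t_k$ with $k<n$, write
\begin{equation}
s_{k-1}+x_k=Mw_k+s_k+u_k,\qquad 0\le u_k<b_k,
\end{equation}
with $w_k$ an integer. Announce $(-1)^{w_k}$ and send $s_k$. In a uniformly random context the first $n-1$ settings are independent and uniform, and hence so are all the $s_k$ and $u_k$.

Put $U=\sum_{k<n}u_k$. The correct last outcome is $(-1)^{(s_{n-1}+x_n+U)/M}$. The last device knows $U$ modulo $M$, and it guesses the likelier of the two possible values of $U$ modulo $2M$. This gives
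\begin{equation}
\mathcal S=\sum_{y=0}^{M-1}\big|\mathrm{Prob}(U\equiv y)-\mathrm{Prob}(U\equiv y+M)\big|=\beta ,
\end{equation}
where the congruences are modulo $2M$.

To equalize the contexts, let the devices share uniformly random $r_1,\dots,r_n\in\{0,\dots,2M-1\}$ with sum divisible by $2M$. Device $k$ writes $x_k+r_k=x_k'+Me_k$ with $0\le x_k'<M$, acts on $x_k'$, and multiplies its outcome by $(-1)^{e_k}$. For every context $x$, the context $x'$ is uniform, and so $E_x=\beta$.

\subsection{Continuous settings and $m$ levels}

The quantum process is that of \cite{Boyer,Brierley}. Start in the uniform superposition of $m$ levels. At $t_k$ with $k<n$, use the Kraus operators $m^{-1/2}\sum_je^{2\pi ij(x_k-w_k)/m}|j\rangle\langle j|$. At $t_n$, apply the phases $e^{2\pi ijx_n/m}$ and measure in the Fourier basis. The outcome is $\sum_kx_k-\sum_{k<n}w_k$ modulo $m$, as required.

For the classical bound we use the rearrangement inequality on the circle \cite{FL}. It states that for bounded nonnegative measurable functions,
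\begin{equation}
\int h\,(f*g)\le\int h^\#\,(f^\#*g^\#),
\end{equation}
where $\#$ denotes symmetric decreasing rearrangement. It extends to more factors as follows. Suppose that $F$ is symmetric decreasing and that $\int_Cf\le\int_{C^\#}F$ for every measurable $C$, where $C^\#$ is the centered arc of the same length. Convolutions of symmetric decreasing functions are symmetric decreasing, so
\begin{equation}
\int_Cf*g\le\int f^\#\,(g^\#*1_{C^\#})\le\int F\,(g^\#*1_{C^\#})=\int_{C^\#}F*g^\# .
\end{equation}

Fix a deterministic measurable process and work on $\mathbb R/m\mathbb Z$. Let $B_k(s_{k-1},s_k)$ be the set of values $x_k-w_k$ that take $s_{k-1}$ to $s_k$. For each $s_{k-1}$ their measures sum to $1$. Let $C(s_{n-1})$ be the set of values $w_n-x_n$. It has one point in each class modulo $1$, and hence has measure $1$. The probability of success is
\begin{equation}
\sum_s\int_{C(s_{n-1})}1_{B_1}*\cdots*1_{B_{n-1}} .
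\end{equation}
Replacing all the sets by centered arcs does not decrease it. Each resulting term is concave in the length of any one arc, since it is the integral of a symmetric decreasing function over that arc. Summing over $s_{n-1},\dots,s_1$ as before bounds the probability by the first expression in Eq.~\eqref{cont}. The second expression follows from the Fourier series of the indicator of $[-\frac12,\frac12]$.

To attain the bound, round $s_{k-1}+x_k$ to the nearest multiple of $1/D_k$. Announce the integer part of the result and send its fractional part as $s_k$. The rounding errors are independent and distributed as the $U_k$. The last device announces the integer nearest $s_{n-1}+x_n$. Apart from ties, it succeeds exactly when $\sum_kU_k\in[-\frac12,\frac12]+m\mathbb Z$.

If $\sum_k1/D_k\le1$, the devices can instead round down. The total error then lies in $[0,1)$, and the last device succeeds in \emph{every} context by rounding up. So no choice of contexts excludes an $m$-state memory when $n\le m+1$.

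For finitely many settings we use Kneser's theorem \cite{Kneser}, as was done for broadcast communication in \cite{BDHT}. If a sum of nonempty subsets of a finite abelian group is invariant under no nonzero translation, then
\begin{equation}\label{kneser}
|B_1+\cdots+B_r|\ge1+\sum_k(|B_k|-1).
\end{equation}
Restrict the settings to multiples of $m^{-3}$, and rescale so that the sets above lie in $\mathbb Z_{m^4}$. Suppose a process with all $D_k=m$ always succeeds. We may take it to be deterministic. Choose $s_1,s_2,\dots$ in turn so that every $|B_k|\ge m^2$. The sum of these sets lies in $C(s_{n-1})$, which has one point in each class modulo $m^3$. Every nonzero subgroup of $\mathbb Z_{m^4}$ contains a nonzero multiple of $m^3$, so Eq.~\eqref{kneser} applies. It gives $m^3\ge1+(n-1)(m^2-1)$, which is false for $n\ge m+2$.

\subsection{Partially separable qubit processes}

We prove Eq.~\eqref{bisep}. Fix the common random variable, and choose four times that include both ends of an entanglement-breaking link. Condition on the settings at all other times, and merge those devices into the chosen ones, multiplying their outcomes. Write each chosen setting as $(M/8)X_k+\xi_k$ with $0\le\xi_k<M/8$, and condition on the $\xi_k$ too. The sum of all settings is now $(M/8)(\sum X_k+e)$ for a fixed integer $e$. We absorb $e$ into the first setting, changing the sign of its outcome for each carry of $8$.

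Thus $\mathcal S$ is an average of scores of qubit processes with $n=4$, $M=8$ and an entanglement-breaking link. These processes form a compact set, on which $\mathcal S$ is continuous. It suffices to show that none has $\mathcal S=1$.

Consider any qubit process with $n=4$, $M=8$ and $\mathcal S=1$. Include $\Lambda_k$ in the device at $t_k$. Assign the \emph{shift} $x+4(1-Q)\in\mathbb Z_{16}$ to each Kraus operator with setting $x$ and outcome $Q$. For $k\le3$, let $V_k(y)\subset\mathbb C^2$ be the span of the vectors produced by the first $k$ devices with total shift $y$. The same later settings must give opposite products of outcomes on $V_k(y)$ and $V_k(y+8)$. Hence
\begin{equation}\label{orth}
V_k(y)\perp V_k(y+8).
\end{equation}
For each ray $\psi$, the set $A_k(\psi)=\{y:\psi\subset V_k(y)\}$ is therefore thin. A nonempty thin set is invariant under no nonzero translation, so Eq.~\eqref{kneser} applies to every thin sumset.

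Call link $k$ \emph{diagonal} if all the $V_k(y)$ are spanned by subsets of one orthonormal basis. Dephasing the link completely in that basis leaves the $V_k(y)$ unchanged, and so preserves $\mathcal S=1$. We will use the fact that an entanglement-breaking channel has a representation with Kraus operators $|\phi_i\rangle\langle\eta_i|$ of rank one \cite{HSR}.

\medskip\noindent\emph{(a) Every $A_2(\psi)$ has at most five elements.}
Assume it is nonempty. For each setting $x$ at $t_3$, choose a Kraus operator that maps $\psi$ to a ray $\psi_x$, and let $g_x$ be its shift. Then $A_2(\psi)+g_x\subset A_3(\psi_x)$. Each ray in $\mathbb C^2$ has just one orthogonal ray, so we can two-color the $\psi_x$ with orthogonal rays colored differently. Some four settings get the same color. If $G$ is the set of their shifts, then $A_2(\psi)+G$ is thin by Eq.~\eqref{orth}. Equation~\eqref{kneser} gives $|A_2(\psi)|+3\le8$.

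\medskip\noindent\emph{(b) Link 2 is not diagonal.}
Suppose it is, and dephase it. The Kraus operators at $t_2$ then have the form $|e_s\rangle\langle\eta|$ with $s\in\{0,1\}$. For each of the eight settings at $t_1$, choose a nonzero vector that it produces. Let $Y_\eta$ be the set of shifts of the chosen vectors that are not orthogonal to $\eta$. A translate of $Y_\eta$ lies in $A_2(e_s)$, so by (a) each $\eta$ annihilates at least three of the eight vectors.

Nonparallel $\eta$ annihilate disjoint sets of vectors. Hence at most two directions $\eta$ occur among all the settings at $t_2$. By completeness of the Kraus operators, both occur for every setting. One of them has $|Y_\eta|\ge4$, and it occurs with the same $s$ for at least four settings. Equation~\eqref{kneser} gives $|A_2(e_s)|\ge7$, contradicting (a).

\medskip\noindent\emph{(c) For $k=2,3$, there is a $y$ with $V_k(y)$ and $V_k(y+8)$ both nonzero.}
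The set $Z_k=\{y:V_k(y)\ne0\}$ meets every class modulo $8$. Suppose it is thin. For distinct $y,y'\in Z_{k-1}$, the sets $Z_k-y$ and $Z_k-y'$ are then distinct, and each contains exactly one of $x$ and $x+8$ for every $x$. So some setting at $t_k$ has certain and opposite outcomes on $V_{k-1}(y)$ and $V_{k-1}(y')$. These spaces must be orthogonal. Since $|Z_{k-1}|\ge8$, that is impossible in $\mathbb C^2$.

\medskip\noindent\emph{(d) Neither $\Lambda_2$ nor $\Lambda_3$ is entanglement breaking.}
Suppose $\Lambda_k$ is, with $k=2$ or $3$. By (c) and Eq.~\eqref{orth}, it maps two input states to orthogonal pure states $e_0,e_1$. The sum of these two distinct inputs is invertible, so no nonzero $\eta_i$ annihilates both. Every $\phi_i$ is therefore parallel to $e_0$ or $e_1$, and link $k$ is diagonal. For $k=2$ this contradicts (b).

For $k=3$, the Kraus operators at $t_3$ have the form $|e_s\rangle\langle\eta|$. By (c) there are orthogonal lines $V_2(y)$ and $V_2(y+8)$. Each $\eta$ annihilates one of them, since $A_3(e_s)$ is thin. Dephasing link 2 in the basis given by these lines therefore changes no probabilities. It yields a process with $\mathcal S=1$ whose second link is diagonal, again contradicting (b).

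\medskip\noindent\emph{(e) $\Lambda_1$ is not entanglement breaking.}
Suppose it is. For each setting at $t_1$, choose a nonzero vector entering $\Lambda_1$. Of two nonparallel $\eta_i$, one annihilates at most four of these vectors. So for some ray $\psi$ there is a four-element set $A\subset A_1(\psi)$. Let $\bar A$ be its image in $\mathbb Z_8$, which also has four elements. As in (a), each setting $x$ at $t_2$ gives a ray $\psi_x$ and a shift $g_x\equiv x\pmod 8$ with $A+g_x\subset A_2(\psi_x)$.

Call a class $y$ modulo $8$ \emph{full} if $V_2(y)$ or $V_2(y+8)$ equals $\mathbb C^2$. Any other class determines a pair of orthogonal rays, which we call its basis. If such a class lies in $\bar A+x$, its basis contains $\psi_x$.

By (b), there are two classes $y,y'$ with different bases. No translate of $\bar A$ contains both. With $\delta=y'-y$, the set $\bar A+\delta$ is thus the complement of $\bar A$, and $\bar A$ is invariant under $2\delta$.

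Four translates $\bar A+x$ contain $y$, and their rays all belong to the basis of $y$. Two of them, with settings $x$ and $x'$, have the same ray. The thin set $A+\{g_x,g_{x'}\}$ has exactly five elements, by (a) and Eq.~\eqref{kneser}. Its image in $\mathbb Z_8$ has odd size and is invariant under $2\delta$. Hence $2\delta=0$, and $\delta=4$.

We have shown that any two classes with different bases differ by $4$. A third class with a basis would differ in basis from $y$ or from $y'$, and so would equal $y'$ or $y$. The remaining six classes are therefore full. Every $A_2(\psi_x)$ then has at least six elements, contradicting (a).

\medskip
By (d) and (e), no link of a qubit process with $n=4$, $M=8$ and $\mathcal S=1$ is entanglement breaking. This proves Eq.~\eqref{bisep}.

\end{document}
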